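# An interpolation proof of the one-point formula for the stationary KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Borodin, Corwin, Ferrari and Vető for the one-point distribution of the stationary KPZ equation, and of its Baik–Rains limit. The starting point is a Fredholm determinant identity for the stochastic six-vertex model with Bernoulli boundary data. Its two sides are rational functions of one column parameter, and we verify it by Lagrange interpolation. The determinant then passes to the KPZ limit by dominated convergence on fixed contours.

## 1. Introduction

The Kardar–Parisi–Zhang equation [KPZ]
$$\partial_T\mathcal H=\tfrac12\partial_X^2\mathcal H+\tfrac12(\partial_X\mathcal H)^2+\dot W$$
describes an interface driven by space-time white noise $\dot W$. Its solution is understood as $\mathcal H=\ln\mathcal Z$, where $\mathcal Z$ solves the stochastic heat equation (SHE) $\partial_T\mathcal Z=\frac12\partial_X^2\mathcal Z+\mathcal Z\dot W$. The solution is called stationary when $\mathcal H(0,\cdot)$ is a two-sided Brownian motion independent of the noise.

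After a replica computation by Imamura and Sasamoto [IS12], Borodin, Corwin, Ferrari and Vető [BCFV] proved the following two results about the stationary solution. Throughout, $\sigma=(2/T)^{1/3}$ and $\mathrm K_0$ is the modified Bessel function.

**Theorem 1.1.** *For $S,T>0$ and $\Xi$ as in Definition 2.4,*
$$\mathbb E\Big[2\sigma\mathrm K_0\Big(2\sqrt{Se^{T/24+\mathcal H(T,0)}}\Big)\Big]=\Xi(S,0,\sigma).$$

**Theorem 1.2.** *As $T\to\infty$, the distribution function of $\sigma(\mathcal H(T,0)+T/24)$ converges pointwise to the Baik–Rains distribution $F_0$ of [BR].*

We reprove both in the generality of [BCFV], including drift, position and the inversion formula. See Theorem 2.5, Proposition 2.6 and Theorem 2.8.

The usual route to such formulas sums a series of moments. For two-sided data the relevant observable has only finitely many moments, and earlier work overcomes this in three ways.

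1. [BCFV] sums the moments for an auxiliary $q$-Whittaker measure and transfers the result through the algebra of symmetric functions. It then degenerates to Whittaker processes, identifies a polymer by geometric RSK, and reaches the SHE by steepest descent.
2. [IS19, IS17] replace the moments by a two-sided $q$-Whittaker process, Ramanujan's summation and the Cauchy determinant for theta functions. They reach the SHE through the same polymer.
3. [Ag18, IMS20, BMP] treat vertex models with two-sided random boundary data. They start from moment formulas or $q$-Whittaker measures, and produce the boundary data by fusion and analytic continuation.

Our discrete identity, Theorem 2.2, is a variant of those in item 3. What is new is its direct proof. The Bernoulli boundary costs one extra pole in the interpolation, and on the determinant side a first-order $q$-difference equation locates all the poles. No moment formulas, symmetric functions, fusion, Whittaker functions or RSK are needed. A second simplification concerns the invertibility of the operator in $\Xi$, which needs a separate spectral argument in [BCFV]. Here its determinant turns out to be a Laplace transform, so it is positive.

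The interpolation method is that of Korepin [Ko] and Izergin [Iz]; see [WZ, Pe] for closely related uses. The shape of our kernel comes from the Schur measure identities of [Bo, IMS22]. Equation (3.3) below is Sato's formula for a Baker–Akhiezer function [SW]. Reaching KPZ formulas through the exclusion process goes back to [ACQ, SS]. The residue extraction in Section 5 and the kernel limits in Section 6 follow [BCFV], which builds on [FS].

Apart from classical analysis, we quote the Bertini–Giacomin convergence theorem (Theorem 4.1) and basic properties of the SHE Green's function (Section 2.2). Neither involves an exact distribution formula.

### 1.1. Outline

**Section 2** defines the models and states the results. **Section 3** proves the six-vertex identity. **Section 4** takes its limit to the SHE with two different drifts. **Section 5** lets the drifts coincide. **Section 6** treats large $T$. The appendices contain the inversion formula and some elementary estimates.

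## 2. Models and main results

Fredholm determinants are defined by their series. We write $(z;q)_\infty=\prod_{n\ge0}(1-zq^n)$ and $\langle f,g\rangle=\int_0^\infty fg$, and $f\otimes g$ is the kernel $f(x)g(y)$.

### 2.1. Stochastic six-vertex model with Bernoulli boundary data

Fix $q\in(0,1)$ and put
$$\rho=q^{1/4},\qquad \omega(s)=\frac{1-s}{1-qs}.$$
Take $N\ge0$ rows with parameters $x_1,\dots,x_N\in(\rho,1)$, numbered upwards, and $M\ge0$ columns with parameters $y_1,\dots,y_M\in(\rho,1)$, numbered from the left. Particles travel right and up, at most one per edge.

Let $a_1,a_2>0$ with $a_1a_2<1$. The entrances are independent. That of column $j$ is occupied with probability $a_1y_j/(1+a_1y_j)$, and that of row $i$ is empty with probability $a_2x_i/(1+a_2x_i)$.

Each vertex conserves particles. A lone particle reaching the crossing $(i,j)$ of row $i$ and column $j$ goes straight with probability $\omega(x_iy_j)$ if it is on the row, and with probability $q\omega(x_iy_j)$ if it is on the column. Otherwise it turns. The height is
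$$\begin{aligned}H&=\#\{\text{empty row entrances}\}+\#\{\text{occupied column exits}\}\\&=\#\{\text{occupied column entrances}\}+\#\{\text{empty row exits}\}.\end{aligned}\tag{2.1}$$
Let $\chi$ be independent of the model, with $\mathbb P(\chi=n)=(a_1a_2;q)_\infty(a_1a_2)^n/\prod_{k=1}^n(1-q^k)$ for $n\ge0$.

**Definition 2.1.** For $\zeta>0$ and $1<|t|<1/q$, let
$$\Sigma_\zeta(t)=\sum_{k\in\mathbb Z}\frac{\zeta q^k}{1+\zeta q^k}\,t^k.$$
If $G$ is continuous on $|w|=\rho$ and $1/G$ is continuous on $|z|=1/\rho$, set
$$K_G(m,n)=\oint_{|w|=\rho}\frac{dw}{2\pi\mathrm iw}\oint_{|z|=1/\rho}\frac{dz}{2\pi\mathrm iz}\,\Sigma_\zeta(z/w)\,\frac{G(w)}{G(z)}\,\frac{w^n}{z^m}\tag{2.2}$$
and $D(G,\zeta)=\det(1-K_G)_{\ell^2(\mathbb Z_{\ge0})}$. Since $|K_G(m,n)|\le C\rho^{m+n}$, the operator is trace class.

**Theorem 2.2.** *If $a_1,a_2\in(0,\rho)$, then for every $\zeta>0$,*
$$\mathbb E\bigg[\frac1{(-\zeta q^{-H-\chi};q)_\infty}\bigg]=D(G,\zeta),$$
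*where*
$$G(z)=G_0(z)\,\frac{\prod_{j=1}^M(1+y_j/z)}{\prod_{i=1}^N(1+x_iz)},\qquad G_0(z)=\frac{(a_1z;q)_\infty}{(a_2/z;q)_\infty}.\tag{2.3}$$

### 2.2. SHE with two drifts

Let $\mathcal Z_{b,\beta}$ solve the SHE from $\mathcal Z_0=e^B$. Here $B$ is a two-sided Brownian motion with $B(0)=0$, drift $\beta$ on the negative half-line and drift $b$ on the positive one. Write $\mathcal Z_b=\mathcal Z_{b,b}$ and $\mathcal H_b=\ln\mathcal Z_b$.

We use the standard representation ([AKQ]; [AJRS, Section 2])
$$\mathcal Z(T,X)=\int_{\mathbb R}\frac{e^{-(X-y)^2/(2T)}}{\sqrt{2\pi T}}\,\mathcal G(X,y)\,\mathcal Z_0(y)\,dy.\tag{2.4}$$
The field $\mathcal G$ is positive, continuous and independent of $\mathcal Z_0$. The law of the process $\mathcal G(X,\cdot)$ does not depend on $X$, and is invariant under translations and reflection. All negative moments of $\mathcal G(0,0)$ are finite [MF]. Expanding the square in (2.4) and applying Jensen's inequality give, respectively,
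$$e^{X^2/(2T)}\mathcal Z_b(T,X)\overset d=\mathcal Z_{b+X/T}(T,0),\qquad \mathbb E\big[\mathcal Z_{b,\beta}(T,0)^{-\delta}\big]<\infty\quad(\delta>0).\tag{2.5}$$

For $S>0$, put
$$\Lambda(s)=\frac{\pi S^s}{\sin\pi s},\qquad \phi_{b,\beta}(u)=e^{-Tu^3/6}\,\frac{\Gamma(u-b)}{\Gamma(\beta-u)}.$$
Suppose that $\max(b,-\frac14)<\min(\beta,\frac14)$, and choose $c_-<c_+$ strictly between these two numbers. Let $\mathcal C_\pm$ be the polygonal path through
$$\pm\tfrac14-\mathrm i\infty,\quad \pm\tfrac14-\mathrm i,\quad c_\pm,\quad \pm\tfrac14+\mathrm i,\quad \pm\tfrac14+\mathrm i\infty,$$
and define
$$K_{b,\beta}(x,y)=\frac1{\sigma(2\pi\mathrm i)^2}\int_{\mathcal C_-}du\int_{\mathcal C_+}dv\,\Lambda(v-u)\,\frac{\phi_{b,\beta}(u)}{\phi_{b,\beta}(v)}\,e^{(ux-vy)/\sigma}.\tag{2.6}$$

**Theorem 2.3.** *For such $b,\beta$, let $V_\nu$ be an independent Gamma variable of shape $\nu=\beta-b$. Then*
$$\mathbb E\exp\big(-Se^{T/24}\mathcal Z_{b,\beta}(T,0)/V_\nu\big)=\det(1-K_{b,\beta})_{L^2(\mathbb R_+)}.$$

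### 2.3. SHE with stationary initial data

**Definition 2.4.** For $|b|,|\beta|<\frac14$, let $\bar K_{b,\beta}$ be the integral (2.6) with $\mathcal C_\pm$ replaced by the lines $\pm\frac14+\mathrm i\mathbb R$. Put $\bar K_b=\bar K_{b,b}$ and
$$p_b(x)=\frac1{2\pi\mathrm i}\int_{-\frac14+\mathrm i\mathbb R}\Lambda(b-u)\,\phi_{b,b}(u)\,e^{ux/\sigma}du,\qquad e_b(x)=e^{b^3/(3\sigma^3)-bx/\sigma}.$$
With $\gamma_{\rm E}$ denoting Euler's constant, set
$$\begin{aligned}\Xi(S,b,\sigma)=-\det(1-\bar K_b)\Big[&\frac{b^2}{\sigma^2}+\sigma(2\gamma_{\rm E}+\ln S)+\big\langle(1-\bar K_b)^{-1}(\bar K_be_{-b}+p_b),e_b\big\rangle\\&+\big\langle(1-\bar K_b)^{-1}(e_{-b}+p_b),p_{-b}\big\rangle\Big].\end{aligned}$$

Substituting $u=\sigma w$ and $v=\sigma z$ shows that this is the function $\Xi$ of [BCFV], where $p_b,e_b$ are called $q_b,r_b$. Section 5 shows that the inverse exists and that the pairings converge.

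**Theorem 2.5.** *Let $S,T>0$ and $b,X\in\mathbb R$ with $|b+X/T|<\frac14$. Then*
$$\mathbb E\Big[2\sigma\mathrm K_0\Big(2\sqrt{Se^{\frac{X^2}{2T}+\frac T{24}}\mathcal Z_b(T,X)}\Big)\Big]=\Xi\Big(S,b+\frac XT,\sigma\Big).$$

**Proposition 2.6.** *For $T,b,X$ as above, $r\in\mathbb R$ and any $\delta>0$,*
$$\mathbb P\Big(\sigma\big(\mathcal H_b(T,X)+\tfrac T{24}+\tfrac{X^2}{2T}\big)\le r\Big)=\frac1{2\pi\mathrm i\,\sigma^2}\int_{-\delta+\mathrm i\mathbb R}\frac{d\xi}{\Gamma(-\xi)\Gamma(1-\xi)}\int_{\mathbb R}dx\,e^{x\xi/\sigma}\,\Xi\big(e^{-\frac{x+r}\sigma},b+\tfrac XT,\sigma\big).$$
*As usual in Laplace inversion, the outer integral is a symmetric limit.*

**Definition 2.7.** For $\tau,r\in\mathbb R$, let $\widehat K(x,y)=\int_0^\infty\operatorname{Ai}(x+\tau^2+t)\operatorname{Ai}(y+\tau^2+t)\,dt$ and
$$\begin{aligned}\mathcal R&=r+e^{-2\tau^3/3}\int_r^\infty dx\int_0^\infty dy\,\operatorname{Ai}(x+y+\tau^2)e^{-\tau(x+y)},\\ \Psi(x)&=e^{2\tau^3/3+\tau x}-\int_0^\infty\operatorname{Ai}(x+y+\tau^2)e^{-\tau y}dy,\\ \Phi(x)&=e^{-2\tau^3/3}\int_r^\infty\widehat K(x,y)e^{-\tau y}dy-\int_0^\infty\operatorname{Ai}(x+y+\tau^2)e^{\tau y}dy.\end{aligned}$$
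The Baik–Rains distribution function is $F_\tau=E_\tau'$, where
$$E_\tau(r)=\det(1-\widehat K)\,\big(\mathcal R-\langle(1-\widehat K)^{-1}\Phi,\Psi\rangle\big).$$
In this formula the operators and the pairing are taken on $(r,\infty)$.

**Theorem 2.8.** *Fix $b,\tau,r\in\mathbb R$ and let $X=-bT+2\tau/\sigma^2$. Then*
$$\lim_{T\to\infty}\mathbb P\Big(\sigma\big(\mathcal H_b(T,X)+\tfrac T{24}(1+12b^2)-2^{1/3}b\tau T^{2/3}\big)\le r\Big)=F_\tau(r).$$

## 3. Six-vertex model – Proof of Theorem 2.2

By continuity we may assume that the $x_i$ are distinct. Let $\mathcal V$ be the space of rational functions
$$\frac{P(y)}{(1+a_1y)\prod_{i=1}^N(1-qx_iy)},\qquad \deg P\le N+1.$$
An element of $\mathcal V$ is determined by its values at the $N+2$ points $0,\infty,1/x_1,\dots,1/x_N$. We compute these values on each side of the theorem.

### 3.1. Step 1: The expectation

It is useful to view the model as a particle system on a line. Start row $i$ at site $1-i$ and column $j$ at site $j$, and let two lines exchange sites when they cross. Define $\mathsf L_k$, acting on measures at the sites $(k,k+1)$, by
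$$\mathsf L_k[10]=[01]-[10],\qquad \mathsf L_k[01]=q([10]-[01]),\qquad \mathsf L_k[00]=\mathsf L_k[11]=0.$$
Then the vertex $(i,j)$ acts as $\mathsf R_{j-i}(x_iy_j)$, where $\mathsf R_k(s)=1+\omega(s)\mathsf L_k$.

We have $\mathsf L_k^2=-(1+q)\mathsf L_k$ and $\mathsf L_k\mathsf L_{k\pm1}\mathsf L_k=q\mathsf L_k$. The weights satisfy
$$\omega(s)+\omega(t)-(1+q)\omega(s)\omega(t)=\omega(st)\big(1-q\omega(s)\omega(t)\big).$$
Multiplying out with these relations gives the Yang–Baxter equation
$$\mathsf R_k(t)\mathsf R_{k+1}(st)\mathsf R_k(s)=\mathsf R_{k+1}(s)\mathsf R_k(st)\mathsf R_{k+1}(t).\tag{3.1}$$

**Lemma 3.1.** *Let $M\ge1$ and $f:\mathbb Z\to\mathbb C$. As a function of $y=y_M$, the expectation $\mathbb Ef(H)$ lies in $\mathcal V$. Its values at $0$, $\infty$ and $1/x_i$ are*
$$\mathbb Ef(H'),\qquad \mathbb Ef(H'+1),\qquad \mathbb Ef(H_i'+1).$$
*Here $H'$ is the height in the model without column $M$, and $H_i'$ is the height when row $i$ is removed as well.*

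*Proof.* Only the entrance and the $N$ vertices of column $M$ depend on $y$. Their weights have numerators of degree at most one and denominators $1+a_1y$ and $1-qx_iy$, so the expectation lies in $\mathcal V$. For general $y$ the weights may be negative, but they still sum to one at each vertex.

At $y=0$ the column starts empty and stays empty, since $\omega(0)=1$. At $y=\infty$ it starts occupied and stays occupied, since $q\omega(\infty)=1$. This gives the first two values.

The two expressions in (2.1) show that
$$H=H_N'+\mathbf 1\{\text{row }N\text{ reaches column }M\text{ empty}\}+\mathbf 1\{\text{column }M\text{ exits occupied}\}.$$
At $y=1/x_N$ a lone particle always turns at the vertex $(N,M)$, because $\omega(1)=0$. The two indicators then sum to one, which gives the third value for $i=N$.

For the other rows it suffices to show that the law of $H$ is symmetric in the $x_i$. Apply $\mathsf R_{-i}(x_{i+1}/x_i)$ to the entrances of rows $i+1$ and $i$. It sends $x_i[10]+x_{i+1}[01]$ to $x_{i+1}[10]+x_i[01]$, so it exchanges the two parameters in the boundary law. By (3.1), this operator can be moved through all the columns, exchanging the same parameters in the bulk. It ends up acting on two row exits, where it preserves the second expression in (2.1). ∎

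### 3.2. Step 2: The determinant

Multiplying $G$ by a constant does not change $D$. Moreover,
$$D(zG,\zeta)=D(G,q\zeta),\qquad D\big(1/G(1/z),\zeta\big)=D(G,\zeta).\tag{3.2}$$
The first identity follows from $t^{-1}\Sigma_\zeta(t)=\Sigma_{q\zeta}(t)$. For the second, the substitution $(w,z)\mapsto(1/z,1/w)$ transposes the kernel.

**Lemma 3.2.** *Let $G$ have the form (2.3), with any number of columns. The function $y\mapsto D((1+y/z)G,\zeta)$, defined for $|y|<1/\rho$, extends to an element of $\mathcal V$. Its values at $0$, $\infty$ and $1/x_i$ are*
$$D(G,\zeta),\qquad D(G,\zeta/q),\qquad D\big((1+x_iz)G,\zeta/q\big).$$

*Proof.* The first value is immediate, and the third follows from (3.2). By (3.2) again, it remains to show that $y\mapsto D((z+y)G,\zeta)$ lies in $\mathcal V$ and equals $D(G,\zeta)$ at infinity.

These properties persist under limits in $\zeta$, because $\mathcal V$ is finite-dimensional. The function $D(G,\zeta)$ is holomorphic in $\operatorname{Re}\zeta>0$ and tends to $1$ as $\zeta\downarrow0$, so its zeros are isolated. We may therefore assume that $D(G,\zeta)\neq0$.

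Identify $\ell^2(\mathbb Z_{\ge0})$ with the Hardy space of the unit disc. Write $K=K_G$ and
$$\psi=(1-K)^{-1}\mathbf 1,$$
where $\mathbf 1$ is the constant function. Since $\psi=\mathbf 1+K\psi$, this function is holomorphic in $|z|<1/\rho$.

*The determinant is a value of $\psi$.* For $|y|<1$, define the bounded operators
$$(\mathsf Ah)(z)=(z+y)h(z),\qquad (\mathsf Bh)(z)=\frac{h(z)-h(-y)}{z+y}.$$
Expanding $(w+y)/(z+y)$ in powers of $1/z$ in (2.2) gives $K_{(z+y)G}=\mathsf BK\mathsf A$. Since $\mathsf A\mathsf Bh=h-h(-y)\mathbf 1$, the operator $\mathsf A\mathsf BK$ is a rank-one perturbation of $K$. Hence
$$D((z+y)G,\zeta)=\det(1-\mathsf A\mathsf BK)=D(G,\zeta)\big(1+(K\psi)(-y)\big)=D(G,\zeta)\,\psi(-y).\tag{3.3}$$
The two ends of (3.3) are holomorphic in $|y|<1/\rho$, so they agree there.

*The function $\psi$ is rational.* Expand $\Sigma_\zeta$ in (2.2) and, in each term, move both contours to the unit circle. No pole is crossed, and we obtain
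$$(1-K)h=\Pi\big[G^{-1}\mathsf M(Gh)\big].\tag{3.4}$$
Here $\mathsf Mz^k=z^k/(1+\zeta q^k)$ for $k\in\mathbb Z$, and $\Pi$ deletes the negative powers of $z$.

Put $\Theta=\mathsf M(G\psi)$. The function $G\psi$ is holomorphic near the unit circle. Therefore the Laurent series of $\Theta$ converges near the annulus $q\le|z|\le1$, and
$$\Theta(z)+\zeta\Theta(qz)=G(z)\psi(z).$$
By (3.4), the function $U=\Theta/G$ satisfies $\Pi U=\mathbf 1$. Thus $U$ extends holomorphically to $|z|\ge1$, with $U(\infty)=1$. It follows that $\Theta=GU$ extends meromorphically to $|z|\ge q$, and that
$$\psi(z)=U(z)+\zeta\,\frac{\Theta(qz)}{G(z)}\tag{3.5}$$
continues $\psi$ meromorphically to $|z|\ge1$.

For $1\le|z|\le1/q$, the numerator in (3.5) is holomorphic. The only possible zero of $G$ there is the simple zero $1/a_1$. For $|z|\ge1/q$, the last term of (3.5) is $\zeta U(qz)$ times
$$\frac{G(qz)}{G(z)}=\frac1{(1-a_1z)(1-a_2/(qz))}\prod_j\frac{1+y_j/(qz)}{1+y_j/z}\prod_i\frac{1+x_iz}{1+qx_iz}.$$
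In that region this ratio can have poles only at $1/a_1$ and $-1/(qx_i)$. They are simple, and the ratio vanishes at infinity.

So $\psi$ is rational, with at most simple poles at these points and with $\psi(\infty)=1$. In particular $\psi(-y)\in\mathcal V$, and (3.3) finishes the proof. ∎

### 3.3. Step 3: Induction and the empty rectangle

We first show, by induction on $M+N$, that
$$D(G,\zeta)=\mathbb E\,D(G_0,\zeta q^{-H})\qquad\text{for all }\zeta>0.\tag{3.6}$$
This is trivial for $M=N=0$.

Reflecting the rectangle in the diagonal and exchanging particles with holes swaps $(a_1,y)$ with $(a_2,x)$. It preserves $H$ by (2.1). The map $G(z)\mapsto1/G(1/z)$ performs the same swap and preserves $D$. We may thus assume that $M\ge1$.

By Lemmas 3.1 and 3.2, both sides of (3.6) lie in $\mathcal V$ as functions of $y_M$. The induction hypothesis makes them agree at all $N+2$ interpolation points. This proves (3.6).

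It remains to compute $D(G_0,\zeta)$. Lemma 3.2 with no rows or columns reads
$$(1+a_1y)\,D\big((1+y/z)G_0,\zeta\big)=D(G_0,\zeta)+a_1y\,D(G_0,\zeta/q).$$
At $y=-a_2$, multiplying $G_0$ by $1+y/z$ replaces $a_2$ with $qa_2$. Hence $d(a_2,\zeta)=D(G_0,\zeta)/(a_1a_2;q)_\infty$ satisfies
$$d(qa_2,\zeta)=d(a_2,\zeta)-a_1a_2\,d(a_2,\zeta/q).$$
This function is holomorphic in $|a_2|<\rho$, and its Taylor coefficients obey $(1-q^n)d_n(\zeta)=a_1d_{n-1}(\zeta/q)$ for $n\ge1$.

When $a_2=0$, both $G_0$ and $1/G_0$ are power series. By (3.4), $1-K_{G_0}$ is then triangular with diagonal entries $1/(1+\zeta q^n)$, so $d_0(\zeta)=1/(-\zeta;q)_\infty$. Solving the recursion gives
$$D(G_0,\zeta)=\mathbb E\bigg[\frac1{(-\zeta q^{-\chi};q)_\infty}\bigg].$$
Together with (3.6), this proves Theorem 2.2. ∎

## 4. SHE with two drifts – Proof of Theorem 2.3

For small $\varepsilon>0$, set
$$q=e^{-\varepsilon},\quad a_1=q^\beta,\quad a_2=q^{-b},\quad t=8Tq^{-1/2}\varepsilon^{-4},\quad \lambda=\tfrac14(1-q)t,\quad \zeta=S(1-q)^2e^{\varepsilon\lambda}.$$
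Since $\lambda=4T\varepsilon^{-4}\sinh(\varepsilon/2)$, we have
$$\varepsilon\lambda=2T\varepsilon^{-2}+T/12+O(\varepsilon^2).\tag{4.1}$$

### 4.1. Step 1: Passage to the exclusion process

Keep $\varepsilon$ fixed. Take $M=N$ large, and let all $x_i$ and $y_j$ equal $x=1-2\lambda/N$. In the particle picture of Section 3.1, $J_N=H-N$ is the net number of jumps from site $1$ to site $0$. For $b<-\frac14$ and $\beta>\frac14$, Theorem 2.2 and (3.2) give
$$\mathbb E\bigg[\frac1{(-\zeta q^{-J_N-\chi};q)_\infty}\bigg]=D\Big(G_0(z)\Big(\frac{z+x}{1+xz}\Big)^N,\zeta\Big).\tag{4.2}$$

Deform the circles in (2.2) to the closed curves $w=e^{\varepsilon u}$ and $z=e^{\varepsilon v}$, where $u\in\mathcal C_-$, $v\in\mathcal C_+$ and $|\operatorname{Im}u|,|\operatorname{Im}v|\le\pi/\varepsilon$. No pole is crossed, and $1<|z/w|\le q^{-1/2}$ throughout. We use these curves from now on.

The kernel is then bounded by $Ce^{\varepsilon(c_-n-c_+m)}$. By Lemma B.1, the right side of (4.2) is real-analytic in the region $b<c_-$, $\beta>c_+$. So is the left side, because $J_N$ takes finitely many values with probabilities rational in $a_1,a_2$, and $a_1a_2<1$. Hence (4.2) holds for the drifts of Theorem 2.3.

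As $N\to\infty$, $J_N$ converges in law to the corresponding current $J$, up to time $t$, of the asymmetric simple exclusion process (ASEP) with right rate $1$ and left rate $q$. Initially the sites are independent. Positive sites are occupied with probability $a_1/(1+a_1)$, and the others are empty with probability $a_2/(1+a_2)$.

This limit is a case of [Ag17], and can be seen as follows. Perform vertex $(i,j)$ at time $(i+j-1)t/(2N)$. A fixed bond is then visited at intervals $t/N$. Each visit attempts a right jump with probability $\omega(x^2)\sim t/N$, or a left jump with $q$ times that probability. On any finite set of bonds, the attempts converge to the Poisson clocks of ASEP. With probability tending to one as $L\to\infty$, uniformly in large $N$, there is a bond without attempts within distance $L$ on each side of the origin. The current then depends only on the initial data and the ordered attempts between these two bonds.

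On both curves, $\big(\frac{z+x}{1+xz}\big)^N\to\exp\big(2\lambda\frac{z-1}{z+1}\big)$ uniformly. Therefore
$$\mathbb E\bigg[\frac1{(-\zeta q^{-J-\chi};q)_\infty}\bigg]=D(G_\varepsilon,\zeta),\qquad G_\varepsilon(z)=G_0(z)\exp\Big(2\lambda\frac{z-1}{z+1}\Big).\tag{4.3}$$

### 4.2. Step 2: Convergence of the expectation

We quote the theorem of Bertini and Giacomin [BG] in the form given in [CST, Section 1.1]. Take $j=\frac12$ there, with small parameter $\varepsilon^2/4$, and rescale time so that the right rate is one.

**Theorem 4.1.** *For ASEP with initial occupations $\eta(k)$, let $h(0)=0$ and $h(k)-h(k-1)=\eta(k)-\frac12$. Let $Z^\varepsilon(X)=\exp(\varepsilon h(4X/\varepsilon^2))$, interpolated linearly. Suppose that $Z^\varepsilon\Rightarrow\mathcal Z_0$ in $C(\mathbb R)$. Suppose also that for each $n\ge1$ and $\alpha\in(0,\frac12)$ there is a constant $C$ with*
$$\|Z^\varepsilon(X)\|_{L^n}\le Ce^{C|X|},\qquad \|Z^\varepsilon(X)-Z^\varepsilon(X')\|_{L^n}\le C|X-X'|^\alpha e^{C(|X|+|X'|)}.$$
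*Then $\exp\big(\varepsilon J+16T\varepsilon^{-4}(\cosh\frac\varepsilon2-1)\big)\Rightarrow\mathcal Z(T,0)$, where $\mathcal Z$ solves the SHE from $\mathcal Z_0$.*

In our case $\varepsilon h$ has independent steps $\pm\varepsilon/2$. Up to $O(\varepsilon^4)$, their mean is $-\beta\varepsilon^2/4$ on the right and $-b\varepsilon^2/4$ on the left. The moment bounds follow from Hoeffding's inequality and $|e^s-e^{s'}|\le|s-s'|(e^s+e^{s'})$.

Donsker's theorem gives $\mathcal Z_0(X)=e^{B(-X)}$, and the reflection does not affect the law of $\mathcal Z(T,0)$. The deterministic term in Theorem 4.1 is $2T\varepsilon^{-2}+T/24+o(1)$. Comparing with (4.1), we find
$$e^{\varepsilon(J+\lambda)}\Rightarrow e^{T/24}\mathcal Z_{b,\beta}(T,0).$$

Next, $\mathbb Eq^{k\chi}=\prod_{j=0}^{k-1}(1-q^{\nu+j})$, so $q^\chi/(1-q)\Rightarrow V_\nu$. Finally, $1/(-(1-q)y;q)_\infty\to e^{-y}$ pointwise, and hence uniformly on $y\ge0$ by monotonicity. Thus the left side of (4.3) converges to the expectation in Theorem 2.3.

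### 4.3. Step 3: Convergence of the determinant

In terms of the $q$-Gamma function of Appendix C, $G_\varepsilon(e^{\varepsilon u})=(1-q)^{-b-\beta}(\zeta/S)^u\phi^\varepsilon(u)$, where
$$\phi^\varepsilon(u)=\frac{\Gamma_q(u-b)}{\Gamma_q(\beta-u)}\exp\Big(2\lambda\Big(\tanh\frac{\varepsilon u}2-\frac{\varepsilon u}2\Big)\Big).$$
Consequently,
$$\varepsilon^{-1}K_{G_\varepsilon}(m,n)=\frac1{(2\pi\mathrm i)^2}\iint\Lambda^\varepsilon(v-u)\,\frac{\phi^\varepsilon(u)}{\phi^\varepsilon(v)}\,e^{\varepsilon(nu-mv)}\,du\,dv$$
over the truncated contours, with
$$\Lambda^\varepsilon(s)=S^s\,\varepsilon\sum_{\theta\in\varepsilon\mathbb Z-\ln\zeta}\frac{e^{s\theta}}{1+e^\theta}.$$

On the contours, $c_+-c_-\le\operatorname{Re}(v-u)\le\frac12$. In this strip the Riemann sums $\Lambda^\varepsilon$ are uniformly bounded and converge pointwise to $\Lambda$. Since $\lambda\sim2T\varepsilon^{-3}$, we have $\phi^\varepsilon\to\phi_{b,\beta}$ locally uniformly on $\mathcal C_-$, and likewise for the reciprocals on $\mathcal C_+$.

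For the tails, take $v=\frac14+\mathrm iy$ with $1\le|y|\le\pi/\varepsilon$. Then
$$\operatorname{Re}\tanh\frac{\varepsilon v}2=\frac{\tanh(\varepsilon/8)}{1-\sin^2(\varepsilon y/2)/\cosh^2(\varepsilon/8)}\ge\tanh\frac\varepsilon8+c\varepsilon^3y^2$$
for some $c>0$. Because $\tanh$ is odd, this inequality and Lemma C.1 give, uniformly in $\varepsilon$,
$$|\phi^\varepsilon(-v)|+|1/\phi^\varepsilon(v)|\le Ce^{2|y|-c'y^2},\qquad c'>0.$$

Dominated convergence now shows that for $x,y\ge0$,
$$\frac1{\sigma\varepsilon}K_{G_\varepsilon}\Big(\Big\lfloor\frac y{\sigma\varepsilon}\Big\rfloor,\Big\lfloor\frac x{\sigma\varepsilon}\Big\rfloor\Big)\to K_{b,\beta}(x,y).$$
The kernels on the left are uniformly bounded by $Ce^{(c_-x-c_+y)/\sigma}$, and their determinants on $\mathbb R_+$ equal $D(G_\varepsilon,\zeta)$. Lemma B.1 completes the proof. ∎

## 5. SHE with stationary initial data – Proof of Theorem 2.5

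By (2.5) we may take $X=0$ and $|b|<\frac14$. We multiply Theorem 2.3 by $\sigma\Gamma(\nu)$ and let $\nu=\beta-b\downarrow0$.

### 5.1. Step 1: The function $\Xi$ is well defined

The relation $\Gamma(s+1)=s\Gamma(s)$ gives $\phi_{b-1,b+1}=-\phi_{b,b}$. For the drifts $(b-1,b+1)$, the contours in (2.6) can be straightened without crossing a pole. Hence $\bar K_b=K_{b-1,b+1}$, and Theorem 2.3 yields
$$\det(1-\bar K_b)=\mathbb E\exp\big(-Se^{T/24}\mathcal Z_{b-1,b+1}(T,0)/V_2\big)>0.$$

Taking absolute values in the defining integrals gives
$$|\bar K_b(x,y)|\le Ce^{-(x+y)/(4\sigma)},\qquad |p_{\pm b}(x)|\le Ce^{-x/(4\sigma)}.\tag{5.1}$$
By Lemma B.2, $(1-\bar K_b)^{-1}=1+R_b$, where $R_b$ obeys a bound of the same form as $\bar K_b$. Since $|b|<\frac14$, the two pairings in $\Xi$ converge absolutely. Using $(1+R_b)\bar K_b=R_b$, we can write their sum as
$$\mathcal B=\langle p_b,e_b\rangle+\langle e_{-b}+p_b,p_{-b}\rangle+\langle R_b(e_{-b}+p_b),e_b+p_{-b}\rangle.\tag{5.2}$$

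### 5.2. Step 2: The expectation

Let
$$k_\nu(y)=\int_0^\infty t^{\nu-1}e^{-t-y/t}dt.$$
Then $\Gamma(\nu)\mathbb Ee^{-y/V_\nu}=k_\nu(y)$ and $k_0(y)=2\mathrm K_0(2\sqrt y)$. For $0\le\nu\le1$, the inequality $e^{-y/t}\le t/y$ gives $k_\nu(y)\le1/y$.

Realize all the drifts with one Brownian motion. By (2.4), $\mathcal Z_{b,\beta}(T,0)$ increases to $\mathcal Z_b(T,0)$ as $\beta\downarrow b$. The variable $1/\mathcal Z_{b,b+1}(T,0)$ is integrable by (2.5). So by dominated convergence, $\sigma\Gamma(\nu)$ times the expectation in Theorem 2.3 tends to the expectation in Theorem 2.5.

### 5.3. Step 3: The determinant

Straighten both contours in (2.6). Only the poles $u=b$ and $v=\beta$ are crossed, so
$$K_{b,\beta}=\bar K_{b,\beta}+\frac{p\otimes e_\beta+e_{-b}\otimes\tilde p}{\sigma\Gamma(\nu)}+\frac{\Lambda(\nu)}{\sigma\Gamma(\nu)^2}\,e_{-b}\otimes e_\beta,$$
where
$$p(x)=\int_{-\frac14+\mathrm i\mathbb R}\Lambda(\beta-u)\phi_{b,\beta}(u)e^{ux/\sigma}\frac{du}{2\pi\mathrm i},\qquad \tilde p(y)=\int_{\frac14+\mathrm i\mathbb R}\frac{\Lambda(v-b)}{\phi_{b,\beta}(v)}e^{-vy/\sigma}\frac{dv}{2\pi\mathrm i}.$$
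As $\nu\downarrow0$, we have $\bar K_{b,\beta}\to\bar K_b$, $p\to p_b$ and $\tilde p\to p_{-b}$ pointwise, with uniform bounds of the form (5.1). The last limit uses $1/\phi_{b,b}(-u)=\phi_{-b,-b}(u)$.

Put $\mu=\Gamma(\nu)/\Lambda(\nu)$ and $\kappa=1/(\sigma\mu\Gamma(\nu))$, so that $\mu\to1$ and $\kappa\sim\nu/\sigma$. The decomposition becomes $K_{b,\beta}=L+\kappa f\otimes g$, with
$$f=e_{-b}+\mu p,\qquad g=e_\beta+\mu\tilde p,\qquad L=\bar K_{b,\beta}-\kappa\mu^2p\otimes\tilde p.$$
Since $L\to\bar K_b$, Lemma B.2 applies for small $\nu$. Writing $(1-L)^{-1}=1+R$, we get
$$\sigma\Gamma(\nu)\det(1-K_{b,\beta})=-\frac{\det(1-L)}\mu\bigg[\frac{\kappa\langle e_{-b},e_\beta\rangle-1}\kappa+\mu\langle p,e_\beta\rangle+\mu\langle f,\tilde p\rangle+\langle Rf,g\rangle\bigg].$$
The sum of the last three terms in the bracket tends to $\mathcal B$ by dominated convergence. For the first term, the reflection formula gives
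$$\kappa\langle e_{-b},e_\beta\rangle=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}S^\nu e^{(\beta^3-b^3)/(3\sigma^3)}=1+\nu\Big(2\gamma_{\rm E}+\ln S+\frac{b^2}{\sigma^3}\Big)+O(\nu^2).$$
Therefore $\sigma\Gamma(\nu)\det(1-K_{b,\beta})\to\Xi(S,b,\sigma)$, which proves Theorem 2.5. ∎

## 6. Large time limit – Proof of Theorem 2.8

Let $Y_T$ be the random variable in the theorem. The scaling gives $b+X/T=\tau\sigma$ and
$$\sigma\big(\mathcal H_b(T,X)+\tfrac T{24}+\tfrac{X^2}{2T}\big)=Y_T+\tau^2.$$
Put $s=r+\tau^2$ and $S=e^{-s/\sigma}$. The function $k_0(y)-\ln^+(1/y)$ is bounded on $(0,\infty)$. So for large $T$, Theorem 2.5 reads
$$\Xi(S,\tau\sigma,\sigma)=\sigma\,\mathbb Ek_0\big(e^{(Y_T-r)/\sigma}\big)=\mathbb E(r-Y_T)^++O(\sigma).\tag{6.1}$$

In Definition 2.4, substitute $u=\sigma w$ and $v=\sigma z$. Move the lines to $\operatorname{Re}w=-c$ and $\operatorname{Re}z=c$, where $c=|\tau|+1$. No pole is crossed. As $\sigma\to0$,
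$$\phi_{\tau\sigma,\tau\sigma}(\sigma w)=-e^{-w^3/3}\,\frac{\Gamma(1+\sigma(w-\tau))}{\Gamma(1-\sigma(w-\tau))}\to-e^{-w^3/3},\qquad \sigma\Lambda(\sigma z)\to\frac{e^{-sz}}z.$$
By Stirling's formula, the Gamma ratio and its reciprocal are $O(1+|w|)$ on both lines, uniformly in small $\sigma$. Also, $\sigma\Lambda(\sigma z)$ is uniformly bounded for $1\le\operatorname{Re}z\le2c$.

Dominated convergence and the contour integral for $\operatorname{Ai}$ now give
$$\begin{aligned}\bar K_{\tau\sigma}(x,y)&\to\mathsf K(x,y):=\widehat K(x+r,y+r),\\ p_{\pm\tau\sigma}(x)&\to p_\pm(x):=-e^{\mp\tau s}\int_0^\infty\operatorname{Ai}(x+y+s)e^{\mp\tau y}dy,\end{aligned}$$
with uniform bounds $Ce^{-c(x+y)}$ and $Ce^{-cx}$. The functions $e_\pm(x):=e_{\pm\tau\sigma}(x)=e^{\pm\tau^3/3\mp\tau x}$ do not depend on $\sigma$.

The determinant $\det(1-\mathsf K)$ is the GUE Tracy–Widom distribution function at $s$, which is positive. By Lemma B.2 and the symmetry of $\mathsf K$, the quantity (5.2) converges to
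$$\langle p_+,e_+\rangle+\big\langle(1-\mathsf K)^{-1}(\mathsf Ke_++p_-),\,e_-+p_+\big\rangle.$$
Comparison with Definition 2.7 shows that
$$\langle p_+,e_+\rangle=r-\mathcal R,\qquad \mathsf Ke_++p_-=e^{\tau s}\Phi(r+\cdot),\qquad e_-+p_+=e^{-\tau s}\Psi(r+\cdot).$$
The remaining term of $\Xi$ is $\tau^2+\sigma(2\gamma_{\rm E}+\ln S)$, which tends to $-r$. By (6.1), we conclude that $\mathbb E(r-Y_T)^+\to E_\tau(r)$ for every $r$.

For $h>0$,
$$\mathbb E(r-Y_T)^+-\mathbb E(r-h-Y_T)^+\le h\,\mathbb P(Y_T\le r)\le\mathbb E(r+h-Y_T)^+-\mathbb E(r-Y_T)^+.$$
The function $E_\tau$ is smooth, by the rapid decay of $\operatorname{Ai}$ and its derivatives. Divide by $h$, let $T\to\infty$, and then let $h\downarrow0$. This gives $\mathbb P(Y_T\le r)\to E_\tau'(r)=F_\tau(r)$. ∎

## Appendix A. Inversion – Proof of Proposition 2.6

Let $Y=\mathcal H_b(T,X)+\frac T{24}+\frac{X^2}{2T}-r/\sigma$. This variable has no atoms. Indeed, write $B(y)=\tilde B(y)+B(1)\min(y^+,1)$, where $\tilde B$ is independent of $B(1)$. For fixed $\tilde B$ and $\mathcal G$, the integral (2.4) is strictly increasing in the Gaussian variable $B(1)$.

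For $\operatorname{Re}\xi=-\delta$ we have $\int_0^\infty y^{-\xi-1}k_0(y)\,dy=\Gamma(-\xi)^2$, and $\mathbb Ee^{-\delta Y}<\infty$ by (2.5). By Theorem 2.5 and Fubini's theorem, the inner integral in the proposition equals
$$\sigma\int_{\mathbb R}e^{x\xi/\sigma}\,\mathbb Ek_0(e^{Y-x/\sigma})\,dx=\sigma^2\Gamma(-\xi)^2\,\mathbb Ee^{\xi Y}=\sigma^2\Gamma(-\xi)\Gamma(1-\xi)\int_{\mathbb R}e^{\xi x}\,\mathbb P(Y\le x)\,dx.$$
The function $\mathbb P(Y\le x)$ is continuous and monotone, so Laplace inversion at $x=0$ gives the claim. ∎

## Appendix B. Fredholm determinants

**Lemma B.1.** *Suppose that a family of kernels satisfies $|K(x,y)|\le f(x)g(y)$ with $fg$ integrable. Within this family, $\det(1-K)$ is continuous under pointwise convergence. It is holomorphic in any parameter on which $K$ depends holomorphically.*

*Proof.* By Hadamard's inequality, the integrand in the $n$th term of the series is at most $\frac{n^{n/2}}{n!}\prod_if(x_i)g(x_i)$. Apply dominated convergence and Morera's theorem. ∎

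**Lemma B.2.** *Let $L$ be a continuous kernel on $\mathbb R_+$ with $|L(x,y)|\le Ce^{-c(x+y)}$, $c>0$, and $\det(1-L)\ne0$.*

1. *We have $(1-L)^{-1}=1+R$ with $|R(x,y)|\le C'e^{-c(x+y)}$. If $L_n\to L$ pointwise under a common bound of this form, then $R_n$ exists for large $n$, and $R_n\to R$ in the same sense.*
2. *If $|f(x)|\le Ce^{\alpha x}$ and $|g(x)|\le Ce^{-\alpha'x}$ with $-c<\alpha<\alpha'<c$, then*
$$\det(1-L-f\otimes g)=\det(1-L)\big(1-\langle f,g\rangle-\langle Rf,g\rangle\big).$$

*Proof.* For (1), apply the Cauchy–Schwarz inequality to $R=L+L(1-L)^{-1}L$, and note that $L_n\to L$ in Hilbert–Schmidt norm.

For (2), multiply all kernels by $e^{\theta(y-x)}$, where $\alpha<\theta<\alpha'$. Neither side changes, and $L,R,f,g$ all become exponentially decaying. The claim is then the usual rank-one formula. ∎

## Appendix C. The $q$-Gamma function

Let $q=e^{-\varepsilon}$ and $\Gamma_q(u)=(1-q)^{1-u}(q;q)_\infty/(q^u;q)_\infty$. As $\varepsilon\to0$, $\Gamma_q\to\Gamma$ locally uniformly away from the poles [AAR, Chapter 10].

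**Lemma C.1.** *Fix $\alpha>-1$ and $\alpha'>0$. For small $\varepsilon$ and $1\le|y|\le\pi/\varepsilon$,*
$$|\Gamma_q(\alpha+\mathrm iy)/\Gamma_q(\alpha'-\mathrm iy)|\le Ce^{2|y|}.$$

*Proof.* For $a>0$,
$$1\le\Big|\frac{\Gamma_q(a)}{\Gamma_q(a+\mathrm iy)}\Big|^2=\prod_{n\ge0}\Big(1+\frac{\sin^2(\varepsilon y/2)}{\sinh^2(\varepsilon(a+n)/2)}\Big)\le\prod_{n\ge0}\Big(1+\frac{y^2}{(a+n)^2}\Big)\le\Big(1+\frac{y^2}{a^2}\Big)\frac{\sinh\pi y}{\pi y}.$$
Apply this with $a=\alpha'$ and with $a=\alpha+1$. Then use $\Gamma_q(u)=\frac{1-q}{1-q^u}\Gamma_q(u+1)$ at $u=\alpha+\mathrm iy$. The prefactor is bounded, because $|1-q^u|\ge2q^{\alpha/2}|\sin(\varepsilon y/2)|\ge c\varepsilon$. ∎

## References

[AAR] G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.

[ACQ] G. Amir, I. Corwin, J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions, *Comm. Pure Appl. Math.* 64 (2011).

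[Ag17] A. Aggarwal, Convergence of the stochastic six-vertex model to the ASEP, *Math. Phys. Anal. Geom.* 20 (2017).

[Ag18] A. Aggarwal, Current fluctuations of the stationary ASEP and six-vertex model, *Duke Math. J.* 167 (2018).

[AJRS] T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, The Green's function of the parabolic Anderson model and the continuum directed polymer, arXiv:2208.11255.

[AKQ] T. Alberts, K. Khanin, J. Quastel, The continuum directed random polymer, *J. Stat. Phys.* 154 (2014).

[BCFV] A. Borodin, I. Corwin, P. Ferrari, B. Vető, Height fluctuations for the stationary KPZ equation, *Math. Phys. Anal. Geom.* 18 (2015), arXiv:1407.6977.

[BG] L. Bertini, G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, *Comm. Math. Phys.* 183 (1997).

[BMP] A. Bufetov, M. Mucciconi, L. Petrov, Yang–Baxter random fields and stochastic vertex models, *Adv. Math.* 388 (2021).

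[Bo] A. Borodin, Stochastic higher spin six vertex model and Macdonald measures, *J. Math. Phys.* 59 (2018).

[BR] J. Baik, E. Rains, Limiting distributions for a polynuclear growth model with external sources, *J. Stat. Phys.* 100 (2000).

[CST] I. Corwin, H. Shen, L.-C. Tsai, ASEP$(q,j)$ converges to the KPZ equation, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018), arXiv:1602.01908.

[FS] P. Ferrari, H. Spohn, Scaling limit for the space-time covariance of the stationary totally asymmetric simple exclusion process, *Comm. Math. Phys.* 265 (2006).

[IMS20] T. Imamura, M. Mucciconi, T. Sasamoto, Stationary higher spin six vertex model and $q$-Whittaker measure, arXiv:1901.08381.

[IMS22] T. Imamura, M. Mucciconi, T. Sasamoto, Solvable models in the KPZ class: approach through periodic and free boundary Schur measures, arXiv:2204.08420.

[IS12] T. Imamura, T. Sasamoto, Exact solution for the stationary Kardar–Parisi–Zhang equation, *Phys. Rev. Lett.* 108 (2012).

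[IS17] T. Imamura, T. Sasamoto, Free energy distribution of the stationary O'Connell–Yor directed random polymer model, *J. Phys. A* 50 (2017).

[IS19] T. Imamura, T. Sasamoto, Fluctuations for stationary $q$-TASEP, *Probab. Theory Related Fields* 174 (2019).

[Iz] A. Izergin, Partition function of the six-vertex model in a finite volume, *Sov. Phys. Dokl.* 32 (1987).

[Ko] V. Korepin, Calculation of norms of Bethe wave functions, *Comm. Math. Phys.* 86 (1982).

[KPZ] M. Kardar, G. Parisi, Y.-C. Zhang, Dynamic scaling of growing interfaces, *Phys. Rev. Lett.* 56 (1986).

[MF] G. Moreno Flores, On the (strict) positivity of solutions of the stochastic heat equation, *Ann. Probab.* 42 (2014).

[Pe] L. Petrov, Refined Cauchy identity for spin Hall–Littlewood symmetric rational functions, arXiv:2007.10886.

[SS] T. Sasamoto, H. Spohn, Exact height distributions for the KPZ equation with narrow wedge initial condition, *Nuclear Phys. B* 834 (2010).

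[SW] G. Segal, G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* 61 (1985).

[WZ] M. Wheeler, P. Zinn-Justin, Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons, *Adv. Math.* 299 (2016).
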